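\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\longthmtitle}[1]{\mbox{}\textup{(#1):}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\real}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\Ac}{\mathcal{A}}
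\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Crit}{Crit}

\title{\bf\large Control Barrier Function-Based Safety Filters in Any Dimension:\\
Which Undesired Equilibria Occur, and Almost Global Stability with the Fewest of Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A safety filter based on a control barrier function (CBF) can create undesired equilibria even when the nominal controller is globally stabilizing. Mestres, Chen, Dall'Anese and Cort\'es counted them for planar systems. This paper extends the count to every dimension and proves its converse. We show that (i) on each compact component of the boundary of the safe set, the indices of the undesired equilibria add up to a number fixed by an Euler characteristic. For smooth fully actuated plants and connected safe sets with compact boundary, (ii) this is the only restriction on hyperbolic equilibria: any positions and stability types that respect it are produced by a globally stabilizing nominal controller, under which almost every filtered trajectory converges to the origin or to a prescribed sink. This yields (iii) the exact minimum number of hyperbolic undesired equilibria, and a design that attains it and makes the origin almost globally asymptotically stable. For linear plants, (iv) we give a planar system that has a limit cycle for every large slope of the class $\mathcal{K}_\infty$ function, contrary to an earlier claim, and (v) we show that with a single input the undesired equilibria do not depend on the nominal controller.
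\end{abstract}

\section{Introduction}

Safety filters let a designer treat stabilization and safety separately. A nominal controller stabilizes the origin, and a quadratic program built from a control barrier function (CBF) corrects it just enough to keep the state in a safe set~\cite{ames}. The correction can destroy global stability. In particular, it can create undesired equilibria on the boundary of the safe set, and these may be asymptotically stable. Some of them are forced by the shape of the set, while others come from a poor choice of nominal controller. The purpose of this paper is to separate the two causes exactly.

\textbf{Literature review}. Undesired equilibria of CBF-based quadratic programs were studied in~\cite{reis,tan}. The closest work to ours is that of Mestres, Chen, Dall'Anese and Cort\'es~\cite{source}, whose statements we cite from the arXiv version. They characterize the undesired equilibria by an algebraic equation and count them in the plane: saddles outnumber sinks by one on a bounded obstacle, and the two numbers agree for a bounded safe set~\cite[Propositions 4.9 and 4.10]{source}. The proofs rest on Poincar\'e--Bendixson theory, and the use of Euler indices is proposed there as future work. Later papers analyze linear plants with affine constraints~\cite{affine,multi,kiss}. The same four authors ask in~\cite{policy} for a stabilizing nominal controller with as few undesired equilibria as possible, none of them stable, and with the largest possible region of attraction. They approach this question by numerical optimization over linear controllers.

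On the topological side, index formulas for manifolds with boundary go back to Morse~\cite{morse}. The Euler characteristic gives obstructions to safe feedback in~\cite{kvalheim,desa}. Navigation functions~\cite{koditschek} and density functions~\cite{rantzer,zheng} produce safe, almost globally convergent vector fields directly. Those fields are not required to be the filtered version of a globally stable system, which is the main constraint here.

\textbf{Statement of contributions}. Our results hold in every dimension $n\geq2$.
\begin{enumerate}
\item Theorem~\ref{thm:index} gives the total index of the undesired equilibria on each compact boundary component. It allows any number of inputs, and equilibria that are degenerate or not isolated. Its proof is a short degree argument.
\item Theorem~\ref{thm:real}, the main result, is the converse for fully actuated plants. With the plant and the filter fixed, every configuration of hyperbolic equilibria with the right index sums is produced by some globally stabilizing nominal controller. Moreover, almost every trajectory converges to the origin or to a prescribed sink.
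\item Corollary~\ref{cor:opt} shows that the three goals of~\cite{policy} can be met simultaneously for such plants if nonlinear controllers are allowed, and gives the optimal number of hyperbolic undesired equilibria.
\item Proposition~\ref{prop:cycle} is a counterexample to the statement that a large slope rules out planar limit cycles~\cite[Proposition 4.5]{source}. That statement is used in the proofs of the planar counts in~\cite{source}. Our proofs do not use it.
\item Proposition~\ref{prop:single} shows that full actuation cannot be dropped from the converse. It also settles a question left open in~\cite[Example 5.5]{source}.
\end{enumerate}

\section{Preliminaries}

\subsection{Notation}

Throughout, $n\geq2$, smooth means $C^\infty$, and ``almost every'' refers to Lebesgue measure. The Euler characteristic is $\chi$ and the Euclidean divergence is $\dv$. The derivative of a function $\varphi$ along a vector field $X$ is written $d\varphi(X)$ or $X\varphi$, and $X^j\varphi$ is its $j$-th iterate. The set of critical points of $\varphi$ is $\Crit\varphi$.

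For a bounded open set $U$ and a continuous field $Y$ with no zeros on $\partial U$, $\deg(Y,U)$ is the Brouwer degree at $\bzero$. The \emph{index} of an isolated equilibrium $\bp$ of $\dot\bx=F(\bx)$ is $\ind(\bp)=\deg(-F,U)$, where $U$ is a small ball around $\bp$. If $F$ is $C^1$ near $\bp$ and $\bp$ is hyperbolic, its \emph{unstable dimension} $\mu(\bp)$ is the number of eigenvalues of the Jacobian with positive real part. Then $\ind(\bp)=(-1)^{\mu(\bp)}$, and $\bp$ is a \emph{sink} if $\mu(\bp)=0$.

We use three classical facts. The first is in~\cite[Section 52]{kz}. The others are due to Hopf, see~\cite[Section 6]{milnor} and~\cite[Chapter 5]{hirsch}.
\begin{itemize}
\item[(D1)] If the origin is globally asymptotically stable for a locally Lipschitz field $Y$ and $\bzero\notin\partial U$, then $\deg(-Y,U)$ is $1$ if $\bzero\in U$ and $0$ otherwise.
\item[(D2)] If $D\subset\real^n$ is a compact domain with $C^1$ boundary and $Y$ points strictly outward on $\partial D$, then $\deg(Y,\Int D)=\chi(D)$.
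\item[(D3)] Let $\Sigma$ be a closed connected manifold of dimension at least two. Let a smooth field be given on finitely many disjoint closed discs in $\Sigma$, with finitely many zeros, all interior to the discs. If its local degrees add up to $\chi(\Sigma)$, it extends smoothly to $\Sigma$ with no further zeros.
\end{itemize}

\subsection{Control barrier functions and safety filters}

The plant is $\dot\bx=f(\bx)+g(\bx)\bu$, with $\bx\in\real^n$, $\bu\in\real^m$ and $f,g$ locally Lipschitz. A locally Lipschitz nominal controller $k$ is \emph{stabilizing} if the origin is globally asymptotically stable for $\tilde f=f+gk$. The safe set is $\Cc=\{h\geq0\}$, where $h$ is $C^1$, and $\alpha$ is an extended class $\mathcal K_\infty$ function. As in~\cite{source}, the following is assumed everywhere.

\begin{assumption}[Strict CBF and safe origin]\label{as:cbf}
We have $h(\bzero)>0$, and at each point of $\Cc$ some $\bu\in\real^m$ satisfies $dh(f+g\bu)+\alpha(h)>0$.
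\end{assumption}

It follows that $\nabla h\neq\bzero$ on $\{h=0\}=\partial\Cc$, and that the inequality remains feasible on an open neighborhood of $\Cc$. Given a continuous positive definite weight $G(\bx)$, the safety filter adds to $k(\bx)$ the vector $\bv$ that minimizes $\bv^\top G\bv$ subject to $dh(\tilde f+g\bv)+\alpha(h)\geq0$. The \emph{filtered system} is
\begin{equation}\label{eq:F}
\dot\bx=F(\bx),\qquad F=\tilde f+\max\{0,-\eta\}\,\nu,
\end{equation}
where
\[
\eta=dh(\tilde f)+\alpha(h),\qquad \nu=\frac{Q\nabla h}{\nabla h^\top Q\nabla h},\qquad Q=gG^{-1}g^\top .
\]
Near the points where $\nu$ is undefined we have $\eta>0$ and $F=\tilde f$. Thus $F$ is continuous on a neighborhood of $\Cc$, and there
\begin{equation}\label{eq:hdot}
dh(F)=\max\{dh(\tilde f),-\alpha(h)\}.
\end{equation}
The filter is \emph{active} where $\eta<0$. An \emph{undesired equilibrium} is a zero of $F$ other than the origin. If $k$ is stabilizing, the filter is active at such a point, so~\eqref{eq:hdot} places it on $\partial\Cc$, as observed in~\cite[Lemma 4.1]{source}. Near it $\dot h=-\alpha(h)$, so a hyperbolic undesired equilibrium has $\mu\leq n-1$.

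\section{Problem Statement}

We regard the plant and the filter data $h,\alpha,G$ as given. The only design freedom is the nominal controller, which must stabilize the unfiltered plant on all of $\real^n$.

\begin{problem}
As $k$ ranges over the stabilizing controllers, determine which numbers, positions and stability types of undesired equilibria of~\eqref{eq:F} occur. Find the smallest number, and decide whether it is compatible with convergence to the origin from almost every point of $\Cc$.
\end{problem}

The last question does not reduce to the others. Section~\ref{sec:cycle} exhibits a system with the smallest possible number of undesired equilibria in which an open set of states never approaches the origin.

\section{Counting and Prescribing Undesired Equilibria}\label{sec:main}

\subsection{An index formula for each boundary component}

A compact connected component $\Sigma$ of $\partial\Cc$ bounds a compact domain $D_\Sigma$. We call $\Sigma$ \emph{enclosing} if $\nabla h$ points into $D_\Sigma$, and an \emph{obstacle boundary} otherwise. Let $o_\Sigma$ be $1$ if $\bzero\in D_\Sigma$ and $0$ otherwise, and set
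\[
\iota(\Sigma)=\begin{cases}\chi(D_\Sigma)-o_\Sigma&\text{if $\Sigma$ is enclosing},\\
o_\Sigma-(-1)^n\chi(D_\Sigma)&\text{if $\Sigma$ is an obstacle boundary}.\end{cases}
\]
If $\Cc$ is connected, then $\Int\Cc$ lies on one side of $\Sigma$. The two values are then $\chi(D_\Sigma)-1$ and $(-1)^{n-1}\chi(D_\Sigma)$.

\begin{theorem}\longthmtitle{Index formula}\label{thm:index}
Let $k$ be stabilizing and let $\Sigma$ be a compact component of $\partial\Cc$. Then $\deg(-F,\Nc)=\iota(\Sigma)$ for every sufficiently small open neighborhood $\Nc$ of $\Sigma$. In particular, $\Sigma$ contains an undesired equilibrium if $\iota(\Sigma)\neq0$. If the undesired equilibria on $\Sigma$ are isolated, their indices add up to $\iota(\Sigma)$.
\end{theorem}

\begin{proof}
Write $D=D_\Sigma$. Take $\Nc$ so small that $\overline\Nc$ is a compact subset of the domain of $F$ that misses the origin and the zeros of $\nabla h$, and that $h$ has one strict sign on $\overline\Nc\cap\Int D$ and the opposite one on $\overline\Nc\setminus D$. All zeros of $F$ in $\overline\Nc$ then lie on $\Sigma$. Put $U_+=D\cup\Nc$ and $U_-=D\setminus\overline\Nc$, and extend $F|_{\overline\Nc}$ continuously to $\real^n$. By additivity,
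\[
\deg(-F,\Nc)=\deg(-F,U_+)-\deg(-F,U_-).
\]

Let $U\in\{U_+,U_-\}$ be the set whose boundary lies on the safe side of $\Sigma$. At each point of $\partial U$, either $F=\tilde f\neq\bzero$ or $dh(\tilde f)<dh(F)=-\alpha(h)<0$. In both cases the segment from $\tilde f$ to $F$ misses $\bzero$. Hence $\deg(-F,U)=\deg(-\tilde f,U)=o_\Sigma$ by (D1).

Let $U'$ be the other set. On $\partial U'$ we have $dh(F)\geq-\alpha(h)>0$, an observation also used in~\cite{desa}. Hence $\deg(-F,U')=\deg(-\nabla h,U')=\deg(-\nabla h,\Int D)$. By (D2), this is $\chi(D)$ if $\Sigma$ is enclosing, in which case $U'=U_+$. Otherwise it is $(-1)^n\chi(D)$, and $U'=U_-$.
\end{proof}

\begin{remark}\longthmtitle{The planar counts}
For $n=2$, each $D_\Sigma$ is a disc. If $\Cc$ is connected, $\iota$ is therefore $0$ on an enclosing curve and $-1$ on each obstacle boundary. When $\partial\Cc$ is one closed curve, this gives~\cite[Propositions 4.9 and 4.10]{source}. Those statements need a restriction on the topology of $\Cc$: on a compact annulus, for instance, the number of undesired equilibria is odd if all of them are hyperbolic.
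\end{remark}

\subsection{The converse and optimal nominal controllers}

The rest of Section~\ref{sec:main} uses the following hypothesis.

\begin{assumption}[Smooth data and full actuation]\label{as:full}
The maps $f,g,G,h,\alpha$ are smooth, $\alpha'(0)>0$, and $g(\bx)$ has rank $n$ for all $\bx$. The set $\Cc$ is connected and $\partial\Cc$ is compact.
\end{assumption}

The safe set may be unbounded, and its boundary components may be nonconvex, knotted or linked.

\begin{theorem}\longthmtitle{The index formula is the only restriction}\label{thm:real}
Suppose Assumptions~\ref{as:cbf} and~\ref{as:full} hold. Let $\Pc\subset\partial\Cc$ be finite and let $\mu:\Pc\to\{0,\dots,n-1\}$. The following are equivalent.
\begin{enumerate}
\item Every component $\Sigma$ of $\partial\Cc$ satisfies
\begin{equation}\label{eq:sum}
\sum_{\bp\in\Pc\cap\Sigma}(-1)^{\mu(\bp)}=\iota(\Sigma).
\end{equation}
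\item There is a stabilizing $k$ for which the set of undesired equilibria of~\eqref{eq:F} is $\Pc$, and each $\bp\in\Pc$ is hyperbolic with unstable dimension $\mu(\bp)$.
\item There is a smooth $k$ as in (ii) for which, in addition, all trajectories in $\Cc$ are bounded, and almost every initial state in $\Cc$ is attracted to the origin or to a point of $\Pc_0:=\{\bp\in\Pc:\mu(\bp)=0\}$.
\end{enumerate}
\end{theorem}

Clearly (iii) implies (ii), and (ii) implies (i) by Theorem~\ref{thm:index}. We prove that (i) implies (iii) in Sections~\ref{sec:planar} and~\ref{sec:high}.

\begin{corollary}\longthmtitle{Almost global stability with the fewest equilibria}\label{cor:opt}
Suppose Assumptions~\ref{as:cbf} and~\ref{as:full} hold. Among the stabilizing controllers whose undesired equilibria are all hyperbolic, the minimum number of undesired equilibria is
\[
\sum_{\Sigma\ \mathrm{enclosing}}|\chi(D_\Sigma)-1|+\sum_{\Sigma\ \mathrm{obstacle\ boundary}}|\chi(D_\Sigma)|.
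\]
It is attained by a smooth controller for which every undesired equilibrium is unstable, and the origin is asymptotically stable and attracts almost every point of $\Cc$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:index}, each $\Sigma$ carries at least $|\iota(\Sigma)|$ equilibria. Choose exactly that many points, with $\mu=1$ if $\iota(\Sigma)<0$ and $\mu=2$ if $\iota(\Sigma)>0$. The second case occurs only for $n\geq3$. Now apply Theorem~\ref{thm:real}, with $\Pc_0=\emptyset$. The origin is asymptotically stable because the filter is inactive near it.
\end{proof}

\begin{example}\longthmtitle{Obstacles with no undesired equilibria}
In $\real^3$, an obstacle bounded by a surface of genus $\gamma$ has $\chi=1-\gamma$ and contributes $|1-\gamma|$ to the minimum. Let $\Cc$ be a ball with a solid torus removed from its interior, knotted or not. Some stabilizing controller then gives almost global convergence with no undesired equilibrium at all. By contrast, the Morse inequalities force a navigation function on $\Cc$ to have at least two critical points besides the origin.

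The word ``almost'' cannot be removed when there is an obstacle. If the origin attracted all of $\Cc$, the flow would contract the obstacle boundary to a point inside $\Cc$, which is impossible.
\end{example}

\subsection{Gradient controllers and the planar case}\label{sec:planar}

Under Assumption~\ref{as:full}, every smooth field $\tilde f$ arises from the smooth controller $k=g^\top(gg^\top)^{-1}(\tilde f-f)$, so we design $\tilde f$ directly. Gradients, lengths $|\cdot|$ and orthogonality now refer to the Riemannian metric $Q^{-1}$. Thus $\grad V=Q\nabla V$ and $\nu=\grad h/|\grad h|^2$. The flow of $\nu$ identifies a compact neighborhood of $\partial\Cc$ that misses the origin with $\partial\Cc\times[-s_0,s_0]$. We call it the \emph{collar}. In its coordinates $(\by,s)$ we have $h=s$ and $\nu=\partial_s$.

Call a smooth proper function $V:\real^n\to[0,\infty)$ \emph{admissible} if $V(\bzero)=0$, the origin is its only critical point, and $w:=V|_{\partial\Cc}$ is a Morse function. A small generic perturbation of $\norm{\bx}^2$ in the collar is admissible. Write $V_s=dV(\nu)$. At a critical point of $w$ we have $V_s\neq0$. We call the point \emph{blocking} if $V_s>0$ and \emph{releasing} if $V_s<0$.

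The nominal field $-\grad V$ is stabilizing. Let $Z$ be the corresponding filtered field, which is the safe gradient flow of~\cite{allibhoy}. We record the properties we need.

\begin{lemma}\longthmtitle{Filtered gradient flow}\label{lem:grad}
Let $V$ be admissible. The undesired equilibria of $Z$ are the blocking points. Each is hyperbolic, with unstable dimension equal to its Morse index for $w$. At all other points of $\Cc\setminus\{\bzero\}$ we have $dV(Z)<0$. Every trajectory in $\Cc$ converges to the origin or to a blocking point, and $\Int\Cc$ is forward invariant.
\end{lemma}

\begin{proof}
Where the filter is inactive, $dV(Z)=-|\grad V|^2$. At a point of $\Cc$ where it is active, $dh(\grad V)>\alpha(h)\geq0$, so $V_s>0$. There $Z=-W-\alpha(h)\nu$, where $W$ is the orthogonal projection of $\grad V$ onto $\ker dh$. Hence $dV(Z)=-|W|^2-\alpha(h)V_s$, which vanishes only at blocking points.

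Near a blocking point the filter is active, and $W=\grad w$ on $\partial\Cc$. So the point is an equilibrium, and its Jacobian in collar coordinates is block triangular with diagonal blocks $-\operatorname{Hess}w$ and $-\alpha'(0)$. Convergence follows from LaSalle's principle, since $V$ is proper and there are finitely many equilibria. Invariance of $\Int\Cc$ follows from $\dot h\geq-\alpha(h)$.
\end{proof}

Lemma~\ref{lem:reshape} in the Appendix lets us move the critical points of $w$ along $\partial\Cc$, and change $V_s|_{\partial\Cc}$ freely away from them. In the plane, gradient controllers then suffice.

\begin{proof}[Proof of Theorem~\ref{thm:real} for $n=2$]
Orient each boundary curve. Reading $\mu$ along the curve gives a cyclic word in the letters $0$ and $1$. Repeatedly delete two adjacent distinct letters. By~\eqref{eq:sum}, we end with the empty word on an enclosing curve and with the word $1$ on an obstacle boundary.

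An admissible $V$ also defines cyclic words, through the Morse indices of its blocking points. By the smooth Schoenflies theorem, some diffeomorphism $\Psi$ of the plane fixes the origin and maps the boundary curves to round circles, none centered at the origin. For $V=\norm{\Psi}^2$, an enclosing curve has no blocking point. An obstacle boundary has exactly one, a maximum of $w$. So this $V$ realizes the reduced words.

Next we undo the deletions. Pick a regular point of $w$ in the gap where a pair is to be inserted. By Lemma~\ref{lem:reshape}(ii), we can give $V_s$ either sign there, and hence on a small box $I\times[-s_1,s_1]$ with $I\cap\Crit w=\emptyset$. Add $b(\by)\zeta(s)$ to $V$, where $\zeta$ is supported in $(-s_1,s_1)$ with $\zeta(0)=1$, and $b$ is supported in $I$. Choose $b$ so that $w+b$ has exactly two critical points in $I$, both nondegenerate. We can take $\sup|b|$ so small that $V$ stays positive and $V_s$ keeps its sign on the box. The new function is admissible, and the new critical points are both blocking or both releasing, as we choose.

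Their indices read $10$ if $w$ was increasing on $I$ and $01$ if it was decreasing. Between them the monotonicity is reversed. By first inserting a releasing pair if necessary, we can therefore insert a blocking pair in either order.

Thus some admissible $V$ realizes the prescribed words. By Lemma~\ref{lem:reshape}(i), we may assume that its blocking points are the points of $\Pc$, with Morse indices $\mu$. Take $\tilde f=-\grad V$. Lemma~\ref{lem:grad} gives (iii), because the stable set of a hyperbolic saddle has measure zero.
\end{proof}

\subsection{Dimension three and higher}\label{sec:high}

Let $n\geq3$ and assume~\eqref{eq:sum}. We keep an admissible $V$ as a Lyapunov function of the nominal system, but let it increase along filtered trajectories where the filter is active. Convergence will follow from a density in the sense of Rantzer~\cite{rantzer}. We first design the motion on $\partial\Cc$, then the filtered field in $\Cc$, and only then the nominal field.

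Start with an admissible $V$. By Lemma~\ref{lem:reshape}(i) we may assume $\Pc\cap\Crit w=\emptyset$. Let $\Rc$ be the set of releasing points. On a component $\Sigma$, every global minimizer of $w$ is releasing. Indeed, $\{V<\min_\Sigma w\}$ is connected, contains the origin and misses $\Sigma$, so it lies on the same side of $\Sigma$ as $\Int\Cc$. We can therefore choose $\by_\Sigma\in\Sigma\setminus(\Pc\cup\Crit w)$ with
\begin{equation}\label{eq:low}
w(\by_\Sigma)<w(\bb)\quad\text{for every blocking point }\bb\in\Sigma.
\end{equation}
Since $\dim\Sigma\geq2$, there is a smooth embedded compact arc $\Gamma_\Sigma\subset\Sigma\setminus(\Pc\cup\Rc)$ through $\by_\Sigma$ and all blocking points of $\Sigma$. Let $\Gamma$ be the union of these arcs. Choose small disjoint closed discs around the points of $\Rc$, missing $\Pc\cup\Gamma$, and let $\Mc$ be the complement of their interiors in $\partial\Cc$. By Lemma~\ref{lem:reshape}(ii) we may assume that
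\begin{equation}\label{eq:tilt}
V_s>0\quad\text{on }\Mc.
\end{equation}

\begin{lemma}\longthmtitle{Motion on the boundary}\label{lem:X}
There is a smooth vector field $X$ on $\partial\Cc$ with the following properties.
\begin{enumerate}
\item $X=-\grad w$ on the discs around $\Rc$.
\item The zeros of $X$ in $\Mc$ are the points of $\Pc$. Each is hyperbolic with unstable dimension $\mu(\bp)$. The linearization is $-I$ if $\mu(\bp)=0$, and has trace greater than $\alpha'(0)$ otherwise.
\item Some smooth function $\xi$ on $\partial\Cc$ satisfies $\xi=0$ and $X\xi>0$ on $\Gamma$.
\item The functions $Xw,X^2w,\dots,X^nw$ have finitely many common zeros in $\Mc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $X$ by (i) near $\Rc$ and by linear fields as in (ii) near $\Pc$. On a thin disc around $\Gamma_\Sigma$, take coordinates in which the arc lies on the $y_1$-axis, and put $X=\partial/\partial y_2$ and $\xi=y_2$. Extend $\xi$ arbitrarily.

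Apply Theorem~\ref{thm:index} to $Z$. By Lemma~\ref{lem:grad}, the signs $(-1)^{\text{Morse index}}$ of the blocking points on $\Sigma$ add up to $\iota(\Sigma)$. By~\eqref{eq:sum}, the local degrees of $-X$ on $\Sigma$ thus have the same sum as those of $\grad w$, namely $\chi(\Sigma)$. So (D3), applied to $-X$, gives a field satisfying (i)--(iii).

To obtain (iv), take a smooth $\omega\geq0$ that is positive exactly on $\Int\Mc\setminus\Pc$. Take fields $E_1,\dots,E_N$ on $\partial\Cc$ whose jets of order $n-1$ span the space of all such jets at every point. Put $X_\ba=X+\omega\sum_i a_iE_i$. Since $\omega$ and $d\omega$ vanish on $\Pc$, properties (i)--(iii) persist for $\ba$ in a small ball of $\real^N$.

Let $\by\in O:=\Int\Mc\setminus(\Pc\cup\Crit w)$, and use coordinates near $\by$ in which $w=y_1$. For any field $E$ with first component $E^{(1)}$,
\[
E^jw=D^{j-1}E^{(1)}[E,\dots,E]+\text{terms involving only derivatives of $E$ of order less than $j-1$}.
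\]
Since $X_\ba(\by)\neq\bzero$, this triangular form shows that $(\by,\ba)\mapsto(X_\ba w,\dots,X_\ba^nw)(\by)$ is a submersion for $\by\in O$ and $\ba$ in the ball. Its zero set has dimension $(n-1)+N-n<N$, so it projects to a null set of parameters. For any other $\ba$ in the ball, there is no common zero in $O$. There is none on $\partial\Mc$ either, since $X_\ba w<0$ there.
\end{proof}

For $1\leq j\leq n$, define the compact sets
\[
S_0=\{\by\in\Mc:Xw\geq0\},\qquad S_j=\{\by\in\Mc:Xw=\dots=X^jw=0\}.
\]
Then $\Pc\subset S_n\subset\dots\subset S_0\subset\Int\Mc$, and $S_n$ is finite. The next proof uses products of iterated Lie derivatives, a device borrowed from the construction of strict Lyapunov functions~\cite{malisoff}.

\begin{lemma}\longthmtitle{A density near the boundary}\label{lem:density}
There are a compact neighborhood $\Ac\subset\Int\Mc$ of $S_0\cup\Gamma$ and a smooth function $\beta\geq0$ on $\partial\Cc$ with zero set $\Ac$ such that the field
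\[
F_0(\by,s)=X(\by)+\bigl(\beta(\by)-\alpha(s)\bigr)\partial_s
\]
satisfies $dV(F_0)<0$ on $\partial\Cc\setminus S_0$. Moreover, there is a smooth function $\rho>0$ on the collar minus $\Pc_0$ such that $\dv(\rho F_0)>0$ on a neighborhood of $\partial\Cc$ with $\Pc_0$ removed.
\end{lemma}

\begin{proof}
Let $F_1=X-\alpha(s)\partial_s$. For $\varphi$ smooth on the collar minus $\Pc_0$, put
\[
q_\varphi=e^{-\varphi}\dv(e^\varphi F_1)=\dv F_1+d\varphi(F_1).
\]
Call $\varphi$ \emph{good} on a compact set $S\subset\partial\Cc$ if $q_\varphi>0$ on $S\setminus\Pc_0$, and $q_\varphi$ has a positive lower bound on a punctured neighborhood of $\Pc_0$ in $\real^n$. The second condition survives the addition of any function that is smooth on the whole collar, because $F_1$ vanishes on $\Pc_0$.

A good function on the finite set $S_n$ can be built locally. Near $\bp\in\Pc_0$, in coordinates centered at $\bp$, the Jacobian of $F_1$ at $\bp$ is $\operatorname{diag}(-I,-\alpha'(0))$. So $\varphi=-c\log(\norm{\by}^2+s^2)$ works for large $c$. At $\bp\in\Pc\setminus\Pc_0$ we have $\dv F_1>0$ by Lemma~\ref{lem:X}(ii), and we take $\varphi=0$ nearby. At the other points of $S_n$ we have $F_1\neq\bzero$, and we make $d\varphi(F_1)$ large.

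Suppose $\varphi$ is good on $S_{j+1}$, where $0\leq j<n$. Let $\psi=(X^jw)(X^{j+1}w)$ if $j\geq1$ and $\psi=w$ if $j=0$, regarded as functions independent of $s$. On $S_j$, the derivative $d\psi(F_1)$ equals $(X^{j+1}w)^2$ or $Xw$, respectively. It is thus nonnegative on $S_j$ and positive on $S_j\setminus S_{j+1}$. The part of $S_j\setminus\Pc_0$ where $q_\varphi\leq0$ is compact and misses $S_{j+1}$. Hence $\varphi+c\psi$ is good on $S_j$ for large $c$. By downward induction we obtain $\varphi$ that is good on $S_0$.

To include $\Gamma$, take a smooth $\zeta\geq0$ on $\partial\Cc$ that equals $1$ on $\Gamma$ and is supported in $\{X\xi>0\}$, a set that misses $\Pc$. Put $\psi_\delta=\delta\zeta\arctan(\xi/\delta^2)$. Then $X\psi_\delta\geq-\frac\pi2\delta\max|X\zeta|$ everywhere, and $X\psi_\delta=X\xi/\delta$ on $\Gamma$. Now $q_\varphi$ has a positive lower bound on $S_0\cap\supp\zeta$ and is bounded on $\Gamma$. So $\varphi+\psi_\delta$ is good on $S_0\cup\Gamma$ for small $\delta>0$. Rename this function $\varphi$. By continuity, it is good on a compact neighborhood $\Ac\subset\Int\Mc$ of $S_0\cup\Gamma$.

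Choose a smooth $\beta\geq0$ with zero set $\Ac$. On $\partial\Cc$ we have $dV(F_0)=Xw+\beta V_s$. This is negative on $\Ac\setminus S_0$. It is also negative on a neighborhood of $\Rc$, where $Xw\leq0$, $V_s<0$ and $\beta>0$. On the rest of $\partial\Cc\setminus\Ac$, $Xw$ has a negative upper bound. Multiplying $\beta$ by a small positive constant gives the first claim.

Finally, put $\rho=e^{\varphi+cs}$. Then
\[
\rho^{-1}\dv(\rho F_0)=\bigl[q_\varphi+\beta(\dv\nu+\partial_s\varphi)\bigr]+c\bigl(\beta-\alpha(s)\bigr).
\]
On $\partial\Cc\setminus\Pc_0$, the bracket is nonpositive only on a compact set on which $\beta>0$. For large $c$, the expression is therefore positive on $\partial\Cc\setminus\Pc_0$. Near $\Pc_0$ it equals $q_\varphi-c\alpha(s)$, which is positive on a punctured neighborhood. Continuity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real} for $n\geq3$]
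\emph{Step 1: allowed directions.} By~\eqref{eq:tilt}, there is $s_1\in(0,s_0)$ with $V_s>0$ on $\Ac\times[0,s_1]$. Take a smooth $\sigma:\Cc\to[0,1]$ that has compact support in $\Int\Ac\times[0,s_1)$ and equals $1$ near $(S_0\cup\Gamma)\times\{0\}$. On $\Omega=\Int\Cc\setminus\{\bzero\}$, define the one-form
\[
\theta=-(1-\sigma)\,dV-\sigma\,dh.
\]
Where $\sigma>0$ in $\Omega$, we have $dh(\grad V)>0$, and so $dh(Z)<0$ by~\eqref{eq:hdot}. With Lemma~\ref{lem:grad}, this gives
\[
\theta(-\grad V)>0\quad\text{and}\quad\theta(Z)>0\qquad\text{on }\Omega.
\]
Also, $\theta(F_0)>0$ on $\partial\Cc\times(0,s_2]$ for some $s_2>0$. Indeed, near a point of $S_0$ we have $\sigma=1$ and $\theta(F_0)=\alpha(s)$. Near any other boundary point $dV(F_0)<0$, and $dh(F_0)=-\alpha(s)$ wherever $\sigma>0$.

\emph{Step 2: the origin can be approached along allowed directions.} Fix $\varepsilon>0$ so small that $T=\{V<\varepsilon\}$ lies in $\Int\Cc$ and misses the collar. We claim that every point of $\Omega$ is joined to $T$ by a piecewise $C^1$ path in $\Omega$ on whose velocity $\theta$ is positive.

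Follow the trajectory of $Z$, which stays in $\Omega$. If it converges to the origin, we are done. Otherwise it converges to a blocking point $\bb$ on some $\Gamma_\Sigma$. There are a connected open neighborhood $O\subset\Sigma$ of $\Gamma_\Sigma$ and $s_3>0$ such that $\theta=-ds$ on $O\times(0,s_3)$. By~\eqref{eq:low}, we may also assume that $V(\by_\Sigma,s)<V(\bb)$ for $0<s<s_3$. The trajectory reaches a point $(\by,s)\in O\times(0,s_3)$. From there, move inside this set to $(\by_\Sigma,s/2)$, decreasing the last coordinate at a constant rate. Then follow $Z$ again. Since $V$ decreases along $Z$, the next limit has a smaller value of $V$ than $\bb$. There are finitely many blocking points, so the process ends in $T$.

\emph{Step 3: a field with positive divergence.} Let $\zeta:\Cc\to[0,1]$ be smooth, equal to $1$ near $\partial\Cc$ and supported in $\partial\Cc\times[0,s_2]$. On $\Cc\setminus\Pc_0$, put
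\[
J_0=\zeta\rho F_0-(1-\zeta)\grad V.
\]
Then $\theta(J_0)>0$ on $\Omega$. Choose $\ell$ so that $V<\ell$ on the collar, and let $\Cc_\ell=\Cc\cap\{V\leq\ell\}$. By Lemma~\ref{lem:density},
\[
K=\{\bx\in\Cc_\ell\setminus(T\cup\Pc_0):\dv J_0\leq0\}
\]
is a compact subset of $\Omega\setminus T$. Step 2 and Lemma~\ref{lem:flux} in the Appendix give a smooth field $Y$, compactly supported in $\Omega$, with $\theta(Y)\geq0$, $\dv Y\geq0$ outside $T$, and $\dv Y>0$ on $K$. For large $c$, the field $J=J_0+cY$ satisfies
\begin{equation}\label{eq:J}
J=\rho F_0\ \text{near }\partial\Cc,\qquad\theta(J)>0\ \text{on }\Omega,\qquad\dv J>0\ \text{on }\Cc_\ell\setminus(T\cup\Pc_0).
\end{equation}

\emph{Step 4: adjusting the speed.} Let $\Bc=S_0\cup\{\bx\in\Omega:dV(J)\geq0\}$. On $\Bc\cap\Omega$, the inequality $\theta(J)>0$ forces $\sigma>0$ and $dh(J)<0$. By Lemma~\ref{lem:density}, near $\partial\Cc$ the set $\Bc$ coincides with $\Cc\cap\{dV(F_0)\geq0\}$. So $\Bc$ is a compact subset of $\supp\sigma$.

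Cover $\Cc$ by three relatively open sets, with a positive function on each:
\begin{align*}
U_1&=\text{a neighborhood of $\partial\Cc$ on which $J=\rho F_0$},&\tau_1&=1/\rho\quad(\text{off }\Pc_0),\\
U_2&=\{\bx\in\Int\Cc:dh(J)<0\},&\tau_2&=-\alpha(h)/dh(J),\\
U_3&=\Int\Cc\setminus\Bc,&\tau_3&=\alpha(h)/(1+dh(J)^2).
\end{align*}
The quantity $\tau_i\,dh(J)+\alpha(h)$ equals $\beta$ for $i=1$, is zero for $i=2$, and is positive for $i=3$. Combine the $\tau_i$ into a function $\tau$ by a subordinate partition of unity, and put $F=\tau J$. Then $F=F_0$ near $\partial\Cc$, so $F$ extends smoothly across $\Pc_0$, and
\begin{equation}\label{eq:cbfF}
dh(F)+\alpha(h)\geq0\quad\text{on }\Cc.
\end{equation}
Near $\Bc$, both $\beta$ and the third weight vanish. Hence equality holds in~\eqref{eq:cbfF} on a relatively open neighborhood $U\subset\Int\Ac\times[0,s_1)$ of $\Bc$. Note also that $dV(F)<0$ on $\Cc\setminus(\Bc\cup\{\bzero\})$.

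\emph{Step 5: the nominal controller.} Since $V_s>0$ on $U$, there is a smooth $\lambda\geq0$ on $\Cc$, compactly supported in $U$, with $\lambda V_s>dV(F)$ on $\Bc$. Define
\[
\tilde f=F-\lambda\nu\quad\text{on }\Cc.
\]
Then $dV(\tilde f)<0$ on $\Cc\setminus\{\bzero\}$. Extend $\tilde f$ smoothly to a neighborhood of $\Cc$ on which this inequality persists, and patch it to $-\grad V$ outside $\Cc$ by a partition of unity. Now $V$ is a proper strict Lyapunov function for $\tilde f$ on $\real^n$, so the corresponding smooth controller is stabilizing.

For this controller, $\eta=-\lambda$ on $U$. On $\Cc\setminus U$ we have $\lambda=0$, and $\eta\geq0$ by~\eqref{eq:cbfF}. Thus $\max\{0,-\eta\}=\lambda$, and the filtered field~\eqref{eq:F} equals $F$ on $\Cc$.

By~\eqref{eq:J}, $F$ has no zeros in $\Omega$. On $\partial\Cc$ it equals $X+\beta\partial_s$, whose zero set is $\Pc$. At $\bp\in\Pc\subset\Bc$ we have $\lambda>0$, so the filter is active and the filtered field is smooth on a full neighborhood of $\bp$. Its Jacobian at $\bp$ is that of $F_0$, namely $\operatorname{diag}(DX(\bp),-\alpha'(0))$. So this controller satisfies (ii).

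\emph{Step 6: convergence.} Outside the collar, $dV(F)<0$ except at the origin. Hence the compact set $\Cc_\ell$ is forward invariant, every trajectory in $\Cc$ enters it, and $T$ is attracted to the origin. Let $T'$ be the union of $T$ with an open neighborhood of each sink in $\Pc_0$, small enough to be attracted to that sink.

Let $\Phi_t$ be the flow of $F$, and let $\Lambda$ be the set of points of $\Cc_\ell$ whose forward trajectory never meets $T'$. This set is compact, and $\Phi_t(\Lambda)\subset\Lambda$ for $t\geq0$. Since $F/\tau=J$, Liouville's formula gives
\[
0\geq\frac{d}{dt}\Big|_{t=0^+}\int_{\Phi_t(\Lambda)}\frac{d\bx}{\tau}=\int_\Lambda\dv J\,d\bx .
\]
By~\eqref{eq:J}, $\dv J>0$ on $\Lambda$, so $\Lambda$ has measure zero. A point of $\Cc$ attracted neither to the origin nor to $\Pc_0$ lies in $\Phi_j^{-1}(\Lambda)$ for some integer $j\geq0$. Each $\Phi_j$ is a diffeomorphism onto its image, so these points form a null set. This proves (iii).
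\end{proof}

\section{Dynamical Properties for Linear Plants}

\subsection{A limit cycle for every large slope}\label{sec:cycle}

Having the minimum number of undesired equilibria does not by itself give almost global convergence, even in the plane. The periodic orbits found in~\cite{kiss} for half-plane constraints are unstable and disappear at large slope. The following one persists.

\begin{proposition}\longthmtitle{Persistent planar limit cycle}\label{prop:cycle}
Consider $\dot\bx=\bu$ in $\real^2$, with $G=I$, $\bx_c=(2,0)$, $\varepsilon=1/200$, and
\[
k(\bx)=\begin{pmatrix}-\varepsilon&-1\\1&-\varepsilon\end{pmatrix}\bx,\qquad h(\bx)=\norm{\bx-\bx_c}^2-1,\qquad\alpha(s)=as.
\]
For every $a>1/100$, system~\eqref{eq:F} has exactly one undesired equilibrium, and it has a limit cycle in $\Cc$ that attracts a nonempty open set.
\end{proposition}

\begin{proof}
Let $\be=(\bx-\bx_c)/\norm{\bx-\bx_c}$. On $\Cc$ we have $F=k+\lambda\be$ with $0\leq\lambda\leq|\be^\top k|$, so solutions exist for all positive times. In polar coordinates $(r,\vartheta)$, let $e_r$ and $e_\vartheta$ be the radial and angular components of $\be$. For $r\geq5/2$ we have $e_r>0$, because $\bx^\top(\bx-\bx_c)\geq r(r-2)$. Also $r|e_\vartheta|=|\det(\bx,\be)|=|\det(\bx_c,\be)|\leq2$, so $|e_\vartheta|\leq4/5$. Hence $\lambda\leq r(\varepsilon+4/5)$, and
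\[
\dot r\geq-\varepsilon r,\qquad\dot\vartheta\geq1-\tfrac45\bigl(\varepsilon+\tfrac45\bigr)>\tfrac13 .
\]
Since $3e^{-6\pi\varepsilon}>5/2$, the trajectory from $(r_0,0)$ with $r_0\geq3$ completes a turn without leaving $\{r>5/2\}$. It stays in $\Cc$, and the obstacle covers the interval $(1,3)$ of the horizontal axis. So it returns to the positive axis at some $\Pi(r_0)\geq3$.

The return map $\Pi:[3,\infty)\to[3,\infty)$ is continuous and injective. Since $\eta=(a-2\varepsilon)r^2+O(r)$, the filter is inactive for large $r$, and there $\Pi(r)=e^{-2\pi\varepsilon}r$. Thus $\Pi$ is increasing and has a largest fixed point $r_*$, to which the iterates of every $r>r_*$ decrease. The closed orbit through $(r_*,0)$ attracts the trajectories through all these points, whose union has nonempty interior.

In complex notation, the undesired equilibria solve $(i-\varepsilon)x=\delta(x-2)$ and $|x-2|=1$, with $\delta<0$. Eliminating $x$ gives $(\delta+\varepsilon)^2=3+4\varepsilon^2$, which has exactly one negative root.
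\end{proof}

This system satisfies the hypotheses of~\cite[Proposition 4.5]{source} and contradicts its conclusion. In the proof given there, the slope that excludes a cycle around an obstacle is chosen after the cycle, whereas the cycle moves with the slope.

\subsection{Single-input plants}

With one input, the situation is the opposite of Theorem~\ref{thm:real}.

\begin{proposition}\longthmtitle{Rigidity of single-input linear plants}\label{prop:single}
Let $f(\bx)=A\bx$ and $g(\bx)=B\in\real^n\setminus\{\bzero\}$, and suppose Assumption~\ref{as:cbf} holds.
\begin{enumerate}
\item Any two stabilizing controllers, linear or not, have the same undesired equilibria and the same filtered field near each of them.
\item Let $h(\bx)=(\bx-\bx_c)^\top P(\bx-\bx_c)-1$ with $P$ positive definite, and let $\alpha$ be $C^1$ with $\alpha'(0)>0$. Then every stabilizing controller has exactly one undesired equilibrium. It is hyperbolic, with unstable dimension $n-1$.
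\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose linear coordinates in which $B$ is the last basis vector. Then $\tilde f(\bx)=(L\bx,\kappa(\bx))$, where $L:\real^n\to\real^{n-1}$ is linear and does not depend on $k$. The map $L$ is onto, since $\tilde f$ has nonzero degree by (D1). Let $\be$ span its kernel. The function $t\mapsto\kappa(t\be)$ vanishes only at $t=0$.

Take linear coordinates $\bx=\bx(\bz,t)$ with $L\bx=\bz$ and $\bx(\bzero,t)=t\be$. For $r\in[0,1]$, the map $(\bz,t)\mapsto(\bz,\kappa(\bx(r\bz,t)))$ vanishes only at the origin. So the degree of $\tilde f$ is $\pm\frac12(\sgn\kappa(\be)-\sgn\kappa(-\be))$, with a sign that depends only on the coordinates. This degree is $(-1)^n$ by (D1). Hence the sign of $\kappa$ on each half of $\ker L$ does not depend on $k$.

By~\eqref{eq:F} and~\eqref{eq:hdot}, a point $\bx\in\partial\Cc$ is an equilibrium exactly when $L\bx=\bzero$ and $\kappa(\bx)\,\partial_nh(\bx)<0$. This condition does not depend on $k$. Near such a point, the first $n-1$ components of $F$ are $L\bx$, and the last is determined by $dh(F)=-\alpha(h)$.

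(ii) After a linear change of coordinates and a scaling of the input, $P=I$ and $B$ is the last basis vector. Now write $\bx-\bx_c=(\bz,t)$ and $L\bx=A_1\bz+t\ba+\bb$. Assumption~\ref{as:cbf} at the boundary points with $t=0$ gives $\bv^\top(A_1\bv+\bb)>0$ for all unit vectors $\bv\in\real^{n-1}$. Using both $\bv$ and $-\bv$, we get $\bv^\top A_1\bv>|\bv^\top\bb|$.

At an undesired equilibrium, $t\neq0$, $\norm{\bz}^2+t^2=1$ and $A_1\bz+t\ba+\bb=\bzero$. In the local coordinates $(\bz,h)$, the Jacobian is block triangular, with diagonal blocks $-\alpha'(0)$ and
\[
A_1-\ba\bz^\top/t=NH,\qquad N=A_1+\bb\bz^\top,\qquad H=I+\bz\bz^\top/t^2 .
\]
Since $\norm{\bz}<1$, the matrix $N+N^\top$ is positive definite. So is $H(NH)+(NH)^\top H=H(N+N^\top)H$. By Lyapunov's theorem, all eigenvalues of $NH$ have positive real part. Every undesired equilibrium therefore has index $(-1)^{n-1}=\iota(\partial\Cc)$, and Theorem~\ref{thm:index} shows that there is exactly one.
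\end{proof}

Part (i) shows that nonlinear nominal controllers cannot remove the stable equilibrium of~\cite[Example 5.5]{source}. Part (ii) extends the count and the stability type in~\cite[Proposition 5.9]{source} to all dimensions. Its hypotheses can be met for every $n$: take $A_1=\operatorname{diag}(1,\dots,n-1)$, $\ba=(1,\dots,1)$, and $\bx_c\in\ker L$ with $\norm{\bx_c}>1$. The plant is then controllable and $\bb=\bzero$, which gives Assumption~\ref{as:cbf}. So in every dimension, Theorem~\ref{thm:real} fails if full actuation is dropped.

\section{Conclusions}

On each compact boundary component, the topology of the safe set fixes the total index of the undesired equilibria. For smooth fully actuated plants and connected safe sets with compact boundary, nothing else restricts the positions and unstable dimensions of hyperbolic undesired equilibria. Their minimum number is compatible with almost global asymptotic stability of the origin.

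Theorem~\ref{thm:real} is an existence result. Its controllers are nonlinear, and for $n\geq3$ we prove almost global convergence only for the given $\alpha$. We leave open which configurations occur when $1<m<n$, and what happens on unbounded boundary components.

\section{Appendix}

\subsection{Auxiliary results for Section~\ref{sec:main}}

The first result uses the notation of Section~\ref{sec:planar}.

\begin{lemma}\longthmtitle{Reshaping an admissible function}\label{lem:reshape}
Let $V$ be admissible, with boundary data $w=V|_{\partial\Cc}$ and $p=V_s|_{\partial\Cc}$.
\begin{enumerate}
\item If $\psi$ is a diffeomorphism of $\partial\Cc$ isotopic to the identity, some admissible function has boundary data $(w\circ\psi,p\circ\psi)$.
\item If $\hat p$ is a smooth function on $\partial\Cc$ that equals $p$ near $\Crit w$, some admissible function has boundary data $(w,\hat p)$.
\end{enumerate}
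\end{lemma}

\begin{proof}
Let $\zeta:\real\to[0,1]$ be smooth, equal to $1$ near $0$ and supported in $(-s_0,s_0)$. For (i), let $\psi_t$ be an isotopy from the identity to $\psi$, and compose $V$ with $(\by,s)\mapsto(\psi_{\zeta(s)}(\by),s)$.

For (ii), let $\phi_t$ be the flow on $\partial\Cc$ of the smooth field $E=(\hat p-p)\grad w/|\grad w|^2$, extended by zero at $\Crit w$. Compose $V$ with $(\by,s)\mapsto(\phi_{s\zeta(s)}(\by),s)$. This leaves $w$ unchanged, and the new normal derivative is $p+dw(E)=\hat p$.

Both maps extend by the identity to diffeomorphisms of $\real^n$ that preserve $\partial\Cc$ and fix the origin. They therefore preserve admissibility.
\end{proof}

The second result adapts a device from the theory of taut foliations, where volume-preserving transverse flows are assembled from closed transversals, cf.~\cite{sullivan}. Here the transversals are arcs that end in a target set.

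\begin{lemma}\longthmtitle{From paths to positive divergence}\label{lem:flux}
Let $\theta$ be a continuous one-form on an open set $\Omega\subset\real^n$, let $T\subset\real^n$ be open, and let $K\subset\Omega\setminus T$ be compact. Suppose every point of $K$ is joined to $T$ by a piecewise $C^1$ path in $\Omega$ on whose velocity $\theta$ is positive. Then there is a smooth field $Y$, compactly supported in $\Omega$, with $\theta(Y)\geq0$, $\dv Y\geq0$ outside $T$, and $\dv Y>0$ on $K$.
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the convex cone of smooth fields, compactly supported in $\Omega$, that satisfy the first two inequalities. Let $O$ be the open set of points of $\Omega$ that lie in $T$ or at which some member of $\mathcal Y$ has positive divergence. By compactness and summation, it suffices to show that $K\subset O$.

Each given path can be replaced by a fine inscribed polygon on whose velocity $\theta$ is still positive. So consider one such segment, from $\bx\notin T$ to a point $\bx'\in O$. We show that $\bx\in O$, and the result then follows by backward induction along the polygon.

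Take Euclidean coordinates $(t,\bz)$ with $\bx=(0,\bzero)$ and $\bx'=(l,\bzero)$, $l>0$. Let $Y'=a(t)b(\bz)\partial_t$, where $a,b\geq0$ are smooth and supported in $[-\delta,l+\delta]$ and $\{\norm{\bz}\leq\delta\}$. Choose them with $a'\geq0$ for $t\leq l$ and $a'(0)b(\bzero)>0$. For small $\delta$, $Y'$ is supported in $\Omega$ and $\theta(Y')\geq0$. Its divergence $a'(t)b(\bz)$ is positive at $\bx$ and nonnegative outside the closed ball of radius $2\delta$ around $\bx'$.

If $\bx'\in T$, take $\delta$ so small that this ball lies in $T$. Then $Y'\in\mathcal Y$. Otherwise, some $Y''\in\mathcal Y$ has positive divergence at $\bx'$, and hence on the ball if $\delta$ is small. Then $Y'+cY''\in\mathcal Y$ for large $c$. In both cases the resulting field has positive divergence at $\bx$.
\end{proof}

\end{document}
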